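\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Parabolic Domains with Thin Complement]{A Short Proof of the Parabolic Boundary Harnack Principles in Domains with Thin Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the forward and backward boundary Harnack principles of Petrosyan and Shi for the heat equation in the complement of a thin parabolically Lipschitz set. Both are deduced from the interior Harnack inequality and a single barrier lemma, without caloric measure, kernel functions or Green's function.

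The proof allows the thin set to be any closed subset of the hyperplane that leaves a fixed opening. In the same generality, we show that quotients of even solutions are H\"older continuous.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with nonnegative caloric functions in a space-time box from which a closed set $E\subset\{x_n=0\}$ has been removed. Motivated by the parabolic Signorini problem, Petrosyan and Shi \cite{PS} considered the subgraphs
\[
E_f=\{(x,t): x_{n-1}\le f(x'',t),\ x_n=0\}
\]
of parabolically Lipschitz functions $f$. Their main results are a forward and a backward boundary Harnack principle \cite[Theorems 4.3 and 6.6]{PS}.\footnote{Numbers of statements in \cite{PS} refer to the arXiv version.} We prove both by an elementary argument, at all the boundary points considered there, including those on the faces and edges of the box. We first recall the earlier proofs, since ours borrows from several of them.

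\subsection*{Elliptic boundary Harnack principle}
For harmonic functions, domains whose complement lies in a hyperplane are called Denjoy domains. Much of their potential theory requires no regularity of the complement, see \cite{Ben,Anc}. One reason is that a solution, extended by zero, is subharmonic and grows at most like a power of the inverse distance to the hyperplane. By an argument of Domar \cite{Dom} it is then locally bounded. Related proofs of the Carleson estimate can be found in \cite{CFMS,AHL,DS1}.

\subsection*{Parabolic boundary Harnack principle}
The forward principle, or Carleson estimate, bounds a solution near the boundary by an interior value at a later time. For Lipschitz domains it goes back to \cite{Kem,Sal}. The backward principle allows an earlier time instead, and it is the key to the H\"older continuity of quotients \cite{FGS,ACS}. For Lipschitz cylinders, Fabes, Safonov and Yuan \cite{FS,FSY} deduced it from the Carleson estimate without Green's function. They select a scale at which the solution grows at most polynomially and play this against exponential decay in a wide cylinder.

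For the complement of $E_f$, the proof in \cite{PS} passes through boundary regularity, estimates of caloric measure, the classification of kernel functions, Green's function and a doubling theorem. De Silva and Savin \cite{DS2} later gave a short proof of the Carleson estimate and of the comparison theorem with time lag, for arbitrary closed slits. They do not treat the backward principle. Torres-Latorre \cite{TL} proved the H\"older continuity of quotients by blow-up, when the Lipschitz constant of $f$ is small.

Our proof rests on one observation, Lemma~\ref{lem:key}. If a solution is not much larger around a point than at that point, then it takes a comparable value at an earlier time, away from the slit and the faces of the box. Maximizing the solution against a positive power of a distance produces such a point and gives the forward principle. Maximizing against a negative power gives the backward principle for even solutions. The odd part of a solution vanishes on the whole hyperplane, so it is controlled by the one-dimensional heat equation. The outcome is the inequality
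\[
u(X)\le C\Big(1+\frac{\|X-Z\|}{\dist_p(Z,\partial_pD)}\Big)^{\gamma}u(Z),
\]
in which the times of $X$ and $Z$ may come in either order.

The first choice of weight is a form of Domar's argument. The second, and the use of exponential decay, are adapted from \cite{FS,FSY}. What we add is the lemma that serves both purposes with no boundary estimate as input, and the treatment of the two sides of the slit. The main saving is in the backward principle. For the forward one, the gain over \cite{DS2} is only that it comes from the same lemma and needs no $L^p$ estimate for subsolutions. We use without proof only the maximum principle, the interior Harnack inequality, and standard facts on the heat equation in an interval or a cylinder.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation and records the Harnack chains we need.

Section~\ref{sec:barrier} contains the barrier lemma.

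Sections~\ref{sec:forward} and \ref{sec:backward} prove the forward and the backward principle.

Section~\ref{sec:versions}, which is not needed for these two results, gives the local backward principle and the H\"older continuity of quotients \cite[Theorems 7.1 and 7.2]{PS}. We do not revisit the other topics of \cite{PS}, such as kernel functions, doubling and equations with a right-hand side.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Fix $n\ge2$ and $L\ge1$. We write $x=(x',x_n)=(x'',x_{n-1},x_n)$, and $X=(x,t)$, $Y=(y,s)$, $Z=(z,\tau)$. Let
\begin{align*}
&\|x\|=\max\{|x_1|,\dots,|x_{n-2}|,\tfrac{1}{4nL}|x_{n-1}|,|x_n|\},
&&\|X\|=\max\{\|x\|,|t|^{1/2}\},\\
&\Omega_r(y)=\{x:\|x-y\|<r\},
&&\Psi_r(Y)=\{X:\|X-Y\|<r\},\\
&\Omega=\Omega_1(0),\quad \Omega_\pm=\Omega\cap\{\pm x_n>0\},
&&\Psi_r=\Psi_r(0).
\end{align*}
The boxes $\Psi_r(Y)$ are those of \cite{PS}, and $\Psi_1=\Omega\times(-1,1)$. We denote by $\dist_p$ the distance in the metric $\|X-Y\|$. Distances between sets in $\R^n$ are Euclidean. In particular,
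\[
d(x)=\text{distance from $x$ to the $2n+1$ hyperplanes containing the faces of $\Omega_\pm$}.
\]
The mirror image of $X$ in $\{x_n=0\}$ is $\hat X$, and $\hat u(X)=u(\hat X)$. A function is \emph{even} if $\hat u=u$. Constants $C,c>0$ depend on $n$, $L$ and the parameters named in the statement being proved.

\subsection{Domains with thin complement}
Throughout, $E$ is any closed set with
\[
E\subset\overline\Psi_1\cap\{x_n=0,\ x_{n-1}\le 2nL\},
\]
and
\[
D=\Psi_1\setminus E,\qquad \partial_pD=\partial_p\Psi_1\cup E,\qquad S=\partial_pD\cap\{t>-1\}.
\]
In \cite{PS} one has $E=E_f\cap\overline\Psi_1$, where $f(0,0)=0$ and
\[
|f(x'',t)-f(y'',s)|\le L(|x''-y''|^2+|t-s|)^{1/2}.
\]
This is a special case, because $|f|\le L\sqrt{n}$ on $\overline\Psi_1$. The two halves of $D$ communicate through the box $\mathcal O=\Omega\cap\{x_{n-1}>2nL\}$, whose center we denote by $p=3nLe_{n-1}$.

\subsection{Harnack chains}
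We use the interior Harnack inequality \cite{Mos} in the following form. Let $G\subset\R^n$ be open and convex, and let $x,z\in G$ be at distance at least $\lambda$ from $\partial G$. Suppose that $|x-z|\le N\lambda$ and $\lambda^2/N\le\tau-t\le N\lambda^2$. If $u\ge0$ is caloric in $G\times(t-\lambda^2,\tau]$, then
\begin{equation}\label{eq:H}
u(x,t)\le C(n,N)\,u(z,\tau).
\end{equation}

Two consequences hold for $u\ge0$ caloric in $D$. First, let $x$ and $z$ belong to the set $\{p\}\cup(\Omega\cap\{d\ge\eta\})$. Applying \eqref{eq:H} in $\Omega_\pm$ and $\mathcal O$, and passing through $p\pm e_n/2$ and $p$, we get
\begin{equation}\label{eq:open}
u(x,t)\le C(n,L,\eta)\,u(z,\tau)\quad\text{if } t\ge-1+\eta^2,\ \ t+\eta^2\le\tau<1.
\end{equation}
Second, let $Z\in D$ with $\pm z_n\ge0$ and $\dist_p(Z,\partial_pD)\ge r$. The \emph{shift of $Z$ at scale $r$} is the point $Z'=(z',\tau')=(z\pm\frac r2e_n,\tau-\frac{r^2}2)$. By \eqref{eq:H} in $\Omega_r(z)$,
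\begin{equation}\label{eq:shift}
z'\in\Omega_\pm,\qquad d(z')\ge r/2,\qquad u(Z')\le C(n)\,u(Z).
\end{equation}

The next lemma is the usual chain estimate. It matters that the exponent does not depend on $N$.

\begin{lemma}\label{lem:chain}
There is $\gamma=\gamma(n)>0$ with the following property. Let $N\ge1$, $0<\epsilon\le\rho$, and let $G\subset\R^n$ be an open rectangular box with sides at least $\rho/N$. Let $x,z\in G$ be at distance at least $\epsilon$ from $\partial G$, with $|x-z|\le N\rho$ and $\rho^2/N\le\tau-t\le N\rho^2$. If $u\ge0$ is caloric in $G\times(t-\epsilon^2,\tau]$, then
\[
u(x,t)\le C(n,N)\,(\rho/\epsilon)^\gamma\,u(z,\tau).
\]
\end{lemma}

\begin{proof}
Put $\lambda_j=2^{-j}\rho/(2N)$, and let $k\ge0$ be the least integer with $\lambda_k\le\epsilon$. Then $2^k\le\rho/\epsilon$. Among the points of $G$ at distance at least $\lambda_j$ from $\partial G$, let $x^j$ and $z^j$ be the nearest to $x$ and $z$. Set
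\[
X_j=(x^j,t+\lambda_j^2-\lambda_k^2),\qquad Z_j=(z^j,\tau-\lambda_j^2+\lambda_k^2).
\]
The chain $X_k,\dots,X_0,Z_0,\dots,Z_k$ leads from $(x,t)$ to $(z,\tau)$. A step between the indices $j$ and $j-1$ has length at most $\sqrt n\lambda_j$ and takes time $3\lambda_j^2$. By \eqref{eq:H} it costs a factor $C_0=C_0(n)>1$. The step from $X_0$ to $Z_0$ costs $C(n,N)$, by \eqref{eq:H} with $\lambda=\lambda_0$. The lemma follows with $\gamma=2\log_2C_0$.
\end{proof}

\subsection{Corkscrew points}
Fix $\kappa\in(0,1)$, and let $Y\in\overline\Psi_1$ and $0<r<1/4$. A future or past \emph{corkscrew point} is any point $A=(a,s+2r^2)$ or $A=(a,s-2r^2)$ of $D$ such that
\[
\|a-y\|\le2r,\qquad \dist_p(A,\partial_pD)\ge\kappa r.
\]
Future points are written $\overline A_r(Y)$ and past points $\underline A_r(Y)$. If $\Psi_r(Y)$ meets $E$, we use a pair of points, marked with $\pm$, with $\pm a_n\ge0$. Otherwise we use a single point, with $a_ny_n\ge0$. In these two cases one may take $\kappa=1/2$ and, respectively,
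\begin{equation}\label{eq:cork}
a=\big((1-r)y',\pm r/2\big),\qquad a=(1-r)y\pm\tfrac r2e_n\quad(\pm y_n\ge0).
\end{equation}
For these choices $d(a)\ge r/2$.

\begin{remark}
The choices in \cite[\S2.3]{PS} are $a=(y'',y_{n-1}+r/2,\pm r/2)$ and $a=(1-r)y$. They fit the definition with $\kappa=1/(8nL)$, subject to one correction. Within distance $r$ of a face $|x_i|=1$, $i\le n-2$, the first formula needs $(1-r)y''$ in place of $y''$. Otherwise the point can lie on $\partial\Psi_1$, contrary to the corkscrew property stated in \cite{PS}. For the second formula only the case $|y_n|<r$ needs a check. There $y_{n-1}\ge f(y'',s)+4nLr$, and so $a_{n-1}-f(a'',s\pm2r^2)\ge nLr$.
\end{remark}

\section{A Barrier Lemma}\label{sec:barrier}

With $\gamma$ as in Lemma~\ref{lem:chain}, fix $K=K(n)\ge1$ so large that
\begin{equation}\label{eq:K}
32n(3K)^\gamma\le e^K.
\end{equation}

\begin{lemma}\label{lem:key}
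Let $X_0=(x_0,t_0)$, $\rho>0$ and $Q=\overline{\Omega_{K\rho}(x_0)}\times[t_0-\rho^2,t_0]$. Let $u\ge0$ be continuous on $Q$ and caloric where it is positive. If
\[
0<\max_Qu\le2(3K)^\gamma u(X_0),
\]
then there is a point $X_*=(x_*,t_0-\rho^2)\in Q$ with
\[
d(x_*)\ge e^{-K}\rho,\qquad u(X_*)\ge u(X_0)/2.
\]
\end{lemma}

\begin{proof}
Translate and scale so that $\rho=1$ and $X_0=(0,1)$. The set $\Sigma=\{d<e^{-K}\}$ becomes a union of $2n+1$ open slabs of width $2e^{-K}$. Let $M=\max_Qu$. Let $\mu$ be the maximum of $u(\cdot,0)$ on $\overline{\Omega_K(0)}\setminus\Sigma$, with $\mu=0$ if this set is empty. The function
\[
V(x,t)=\mu+M\int_\Sigma\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{n/2}}\,dy+Me^{t-K}\sum_{i=1}^n(e^{x_i}+e^{-x_i})
\]
is positive and caloric for $t>0$. On the bottom of $Q$ we have $\liminf V\ge u$, by the first term outside $\Sigma$ and by the second term in $\Sigma$. On the lateral boundary some $|x_i|$ is at least $K$, so $V\ge M$ by the third term. The maximum principle in $\{u>0\}$ now gives
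\[
u(X_0)\le V(0,1)\le\mu+\Big(\frac{2n+1}{\sqrt\pi}+2ne\Big)e^{-K}M\le\mu+8ne^{-K}M.
\]
By \eqref{eq:K} and the hypothesis, the last term is at most $u(X_0)/2$. Hence $\mu\ge u(X_0)/2>0$.
\end{proof}

We apply the lemma to solutions in $D$, extended by zero across the part of the boundary where they vanish. Since $u(X_*)>0$ and $d(x_*)>0$, the point $x_*$ then lies in $\Omega_+$ or $\Omega_-$.

\section{Forward Boundary Harnack Principle}\label{sec:forward}

The following theorem contains \cite[Theorem 4.3]{PS}.

\begin{theorem}[Carleson estimate]\label{thm:forward}
Let $0<r<1/4$ and $Y\in\overline\Psi_1$ with $s\le1-4r^2$. Let $u\ge0$ be caloric in $D\cap\Psi_{3r}(Y)$ and vanish continuously on $\partial_pD\cap\Psi_{3r}(Y)$. Then, for $X\in D\cap\Psi_{r/2}(Y)$,
\[
u(X)\le C\begin{cases}
\max\{u(\overline A{}^+_r(Y)),u(\overline A{}^-_r(Y))\}&\text{if }\Psi_r(Y)\cap E\ne\emptyset,\\
u(\overline A_r(Y))&\text{if }\Psi_r(Y)\cap E=\emptyset,
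\end{cases}
\]
where $C=C(n,L,\kappa)$.
\end{theorem}

\begin{proof}
Extend $u$ by zero to $\Psi_{3r}(Y)\cap\{t<1\}$. The extension is continuous, and it is caloric at the points of $(\Omega\times\R)\setminus E$. This includes the points with $t=-1$, where $u$ has zero initial values.

Let $X_0$ maximize
\[
F(X)=\big(\tfrac34r-\|X-Y\|\big)^\gamma u(X)\quad\text{on }\overline{\Psi_{3r/4}(Y)}.
\]
We may assume $F(X_0)>0$. Put $\ell=\frac34r-\|X_0-Y\|$. Then $u\le2^\gamma u(X_0)$ on $\overline{\Psi_{\ell/2}(X_0)}$, so Lemma~\ref{lem:key} applies with $\rho=\ell/(2K)$. It gives $X_*\in\overline{\Psi_{3r/4}(Y)}$ with
\[
u(X_0)\le2u(X_*),\qquad d(x_*)\ge\epsilon:=e^{-K}\ell/(2K).
\]
Note that $\epsilon\le r/4$. We claim that, for one of the corkscrew points $A$ in the statement,
\begin{equation}\label{eq:claim}
u(X_*)\le C(r/\ell)^\gamma u(A).
\end{equation}
This gives $F\le Cr^\gamma u(A)$, and the theorem follows because $F\ge(r/4)^\gamma u$ on $\Psi_{r/2}(Y)$.

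By \eqref{eq:shift}, it is enough to prove \eqref{eq:claim} with $A$ replaced by its shift $A'$ at scale $\kappa r$. The time of $A'$ is at least $s+\frac32r^2$, while that of $X_*$ is at most $s+\frac9{16}r^2$.

If $\Psi_r(Y)$ meets $E$, take $A$ on the same side as $x_*$. Then apply Lemma~\ref{lem:chain} in $\Omega_\pm\cap\Omega_{3r}(y)$, with $\rho=r$ and with $\kappa\epsilon$ in place of $\epsilon$.

If $\Psi_r(Y)$ misses $E$, we may assume $y_n\ge0$ and $a_n\ge0$. Lemma~\ref{lem:chain} in $\Omega\cap\Omega_r(y)$, with $\rho=r$, leads from $X_*$ to the point $\big((1-\frac r2)y+\frac r4e_n,\,s+\frac34r^2\big)$. From there \eqref{eq:H} in $\Omega_+\cap\Omega_{3r}(y)$ leads to $A'$.
\end{proof}

\section{Backward Boundary Harnack Principle}\label{sec:backward}

Our main result contains \cite[Theorem 6.6]{PS}, as well as Theorem~6.2 and Remark~6.7 there.

\begin{theorem}[Backward boundary Harnack principle]\label{thm:backward}
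Let $u\ge0$ be caloric in $D$ and vanish continuously on $S$, and let $0<\delta<1$. Then, for all $X,Z\in D\cap\{t\ge-1+\delta^2\}$,
\begin{equation}\label{eq:backward}
u(X)\le C\Big(1+\frac{\|X-Z\|}{\dist_p(Z,\partial_pD)}\Big)^\gamma u(Z),
\end{equation}
where $C=C(n,L,\delta)$ and $\gamma=\gamma(n)$.

In particular, let $Y\in\partial_pD$ with $s>-1+\delta^2$, and let $0<r<\min\{\delta/2,1/4\}$. Then the values of $u$ at any two corkscrew points of $Y$ at scale $r$, future or past and on either side, are comparable with a constant $C(n,L,\delta,\kappa)$.
\end{theorem}

We begin with even solutions. For them the estimate is local and does not depend on Theorem~\ref{thm:forward}.

\begin{lemma}\label{lem:even}
Let $0<R\le1/2$, $T\ge-1+R^2$, and $Z\in D$ with $\tau\ge T+R^2$. Let $w\ge0$ be even and caloric in $D$, and vanish continuously on $S\cap\Psi_R(Z)$. Suppose that
\[
M=\sup_{D\cap\{t>T\}}w<\infty,\qquad m=w(p,T)>0.
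\]
Then, with $C=C(n,L,R)$,
\[
w(X)\le C\,\frac Mm\Big(1+\frac{\|X-Z\|}{\dist_p(Z,\partial_pD)}\Big)^\gamma w(Z),\qquad X\in D\cap\{t>T\}.
\]
\end{lemma}

\begin{proof}
We may assume $z_n\ge0$. Let $r=\min\{\dist_p(Z,\partial_pD),R\}$, which is at least $R\dist_p(Z,\partial_pD)$. Let $Z'$ be the shift of $Z$ at scale $r$, and put
\[
W=\sup_{X\in D\cap\{t>T\}}\frac{w(X)}{(r+\|X-Z\|)^\gamma}\in(0,\infty).
\]
By \eqref{eq:shift}, it suffices to show that
\begin{equation}\label{eq:W}
W\le C\,(M/m)\,r^{-\gamma}w(Z').
\end{equation}
Choose $X_0\in D\cap\{t>T\}$ with $w(X_0)\ge W\ell^\gamma/2$, where $\ell=r+\|X_0-Z\|$.

\step{Case 1: $3K\ell\ge R$.} Then $W\le CM$. Since $\tau'\ge T+R^2/2$, \eqref{eq:open} and Lemma~\ref{lem:chain} in $\Omega_+$, with $\rho=1$ and $\epsilon=r/2$, give
\[
m\le Cw(e_n/2,T+R^2/4)\le Cr^{-\gamma}w(Z').
\]
This proves \eqref{eq:W}.

\step{Case 2: $3K\ell<R$.} Let $Q$ be the cylinder of Lemma~\ref{lem:key} with $\rho=2\ell$. On $Q$ we have $r+\|X-Z\|\le3K\ell<R$. Hence $w$, extended by zero, is continuous on $Q$, and
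\[
\max_Qw\le W(3K\ell)^\gamma\le2(3K)^\gamma w(X_0).
\]
Lemma~\ref{lem:key} gives $X_*=(x_*,t_*)\in Q$ with
\[
t_*=t_0-4\ell^2,\qquad d(x_*)\ge e^{-K}r,\qquad W\ell^\gamma\le4w(X_*).
\]
As $w$ is even, we may reflect $x_*$ into $\Omega_+$, which does not increase its distance to $z'$. Thus $|x_*-z'|\le C\ell$. Since $|t_0-\tau|\le\ell^2$ and $r\le\ell$, we also have $2\ell^2\le\tau'-t_*\le5\ell^2$ and $t_*-r^2\ge\tau-6\ell^2>T$. Lemma~\ref{lem:chain} in $\Omega_+$, with $\rho=\ell$ and $\epsilon=e^{-K}r$, yields
\[
W\ell^\gamma\le4w(X_*)\le C(\ell/r)^\gamma w(Z').
\]
The powers of $\ell$ cancel, and \eqref{eq:W} follows since $M\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:backward}]
Let $T_j=-1+j\delta^2/4$ and $M=\max_{\overline\Omega}u(\cdot,T_1)$. By the maximum principle $u\le M$ for $t\ge T_1$, so we may assume $M>0$.

\step{Step 1: the even part.} Apply Theorem~\ref{thm:forward} at a point where $M$ is attained, with $r=\delta/10$ and the corkscrew points \eqref{eq:cork}. Together with \eqref{eq:open} this gives, as in \cite{FGS},
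\begin{equation}\label{eq:Mm}
M\le Cu(p,T_2).
\end{equation}
Lemma~\ref{lem:even} for $w=u+\hat u$, with $T=T_2$ and $R=\delta/2$, now gives \eqref{eq:backward} with $u(Z)+\hat u(Z)$ in place of $u(Z)$. It remains to prove that $\hat u\le Cu$ for $t\ge T_4$. By symmetry we may work in $\Omega_+$.

\step{Step 2: the odd part.} Write $\Omega_+=I_1\times\dots\times I_n$, and let $\xi_i$ be the midpoint of $I_i$. Let $\phi_i$ and $\psi_i$ solve the heat equation in $I_i\times(0,\infty)$, with zero values at the endpoints and with initial data $(\frac14-|x_i-\xi_i|)_+$ and $1$, respectively. For positive times both are positive in $I_i$ and smooth up to the endpoints. By Hopf's lemma and compactness,
\[
\psi_i\le C\phi_i\quad\text{in }I_i\times[\delta^2/4,2].
\]
By \eqref{eq:Mm} and \eqref{eq:open}, we have $u(\cdot,T_3)\ge cM$ on the cube $\{\max_i|x_i-\xi_i|\le\frac14\}$. On the other hand, $\hat u-u$ is at most $M$, and it vanishes on the whole lateral boundary of $\Omega_+\times(T_3,1)$, including the face $x_n=0$. The maximum principle in this cylinder gives
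\[
u\ge cM\prod_{i=1}^n\phi_i(x_i,t-T_3),\qquad
\hat u-u\le M\prod_{i=1}^n\psi_i(x_i,t-T_3).
\]
Hence $\hat u-u\le Cu$ for $t\ge T_4$, which proves \eqref{eq:backward}.

For the last assertion, apply \eqref{eq:backward} with $\delta/2$ in place of $\delta$. The two corkscrew points are within $4r$ of each other and at distance at least $\kappa r$ from $\partial_pD$.
\end{proof}

\section{Local Versions of Boundary Harnack}\label{sec:versions}

We now let solutions vanish on $E$ only. The first result contains \cite[Theorem 7.1]{PS}.\footnote{There $m$ is the value at $\underline A_{3/4}=(p,-9/8)$, a point below the bottom of $D$. By \eqref{eq:open}, our statements remain true with $m=u(p,t_*)$ for any fixed $t_*\in(-1,-1/2]$, with constants depending also on $t_*$.}

\begin{theorem}\label{thm:local}
Let $u\ge0$ be caloric in $D$ and vanish continuously on $E$. Suppose that $M=\sup_Du<\infty$ and $m=u(p,-1/2)>0$. Then, with $C=C(n,L)$,
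\[
u(X)\le C\,\frac Mm\Big(1+\frac{\|X-Z\|}{\dist_p(Z,\partial_pD)}\Big)^\gamma\big(u(Z)+u(\hat Z)\big),\qquad X,Z\in D\cap\Psi_{1/2}.
\]
In particular, if $E=E_f\cap\overline\Psi_1$ and $0<r<1/4$, then
\[
u(4nLre_{n-1},2r^2)\le C\,(M/m)\,u(4nLre_{n-1},-2r^2).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:even} to $u+\hat u$, with $T=-1/2$ and $R=1/2$. For the second claim, the point $Z=(4nLre_{n-1},-2r^2)$ equals $\hat Z$. It satisfies $\dist_p(Z,\partial_pD)\ge r/2$, because $f\le2nLr<x_{n-1}$ in $\Psi_{r/2}(Z)$.
\end{proof}

\begin{theorem}\label{thm:quotient}
Let $u_1,u_2$ be as in Theorem~\ref{thm:local}, with constants $M_i$ and $m_i$. Then, with $C=C(n,L)$,
\begin{equation}\label{eq:quotient}
C^{-1}\frac{m_1}{M_2}\le\frac{u_1}{u_2}\le C\frac{M_1}{m_2}\quad\text{in }D\cap\Psi_{1/4}.
\end{equation}
If $u_1$ and $u_2$ are even, then $u_1/u_2$ extends to $\overline\Psi_{1/8}$ and satisfies
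\[
\Big|\frac{u_1}{u_2}(X)-\frac{u_1}{u_2}(Y)\Big|\le C\frac{M_1}{m_2}\|X-Y\|^\alpha
\]
there, for some $\alpha=\alpha(n,L,M_2/m_2)\in(0,1)$.
\end{theorem}

By \eqref{eq:shift} and \eqref{eq:open}, each $u_i$ is positive in $D\cap\Psi_{1/2}$. For $E=E_f\cap\overline\Psi_1$ they also give $cm_i\le u_i(nLe_{n-1},0)\le M_i$, so the theorem contains \cite[Theorem 7.2]{PS}.

The proof uses a quadratic barrier that is well known in the thin obstacle problem, see \cite{CSS} and \cite[Lemma 11.5]{DGPT}. Let $\beta=(32n)^{-1/2}\le1/8$.

\begin{lemma}\label{lem:quadratic}
Let $u,v\ge0$ be continuous on $\overline{\Psi_{r/2}(Y)}\subset\Psi_1$ and caloric off $E$. Suppose that, in this set, $u\le1$, $u=0$ on $E$, and $v\ge1$ where $|x_n|\ge\beta r$. Then $u\le2v$ in $\Psi_{r/4}(Y)$.
\end{lemma}

\begin{proof}
Scale so that $r=1$. Let $Z\in\Psi_{1/4}(Y)$. The claim is clear if $|z_n|\ge\beta$, so let $|z_n|<\beta$. The cylinder
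\[
\{|x'-z'|\le\tfrac14,\ |x_n|\le\beta,\ \tau-\tfrac1{16}\le t\le\tau\},
\]
where now $z'=(z_1,\dots,z_{n-1})$, lies in $\overline{\Psi_{1/2}(Y)}$. In it consider
\[
q=32\big(|x'-z'|^2+\tau-t-nx_n^2\big),\qquad (\Delta-\partial_t)q=-32.
\]
We have $q\ge-1$ everywhere, $q\ge0$ on $E$, and $q\ge1$ where $|x'-z'|=\frac14$ or $t=\tau-\frac1{16}$. Thus $u\le2v+q$ on $E$ and on the parabolic boundary of the cylinder, and hence inside it. It remains to note that $q(Z)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
By \eqref{eq:open}, $u_2\ge cm_2$ on $\overline\Psi_{1/2}\cap\{|x_n|\ge\beta\}$. Lemma~\ref{lem:quadratic} with $Y=0$ and $r=1$ gives the upper bound in \eqref{eq:quotient}. Exchanging $u_1$ and $u_2$ gives the lower bound.

For even solutions we use the standard decay of oscillation, as in \cite{ACS,FSY}. Let $Y\in\Psi_{1/8}$ and $0<r\le1/8$. We may assume $y_n\ge0$. Let $l$ and $\Lambda$ be the infimum and the supremum of $u_1/u_2$ on $D\cap\Psi_r(Y)$, and put $B=(y+\frac r2e_n,s-\frac{r^2}2)$. The functions $u_1-lu_2$ and $\Lambda u_2-u_1$ are nonnegative in $\Psi_r(Y)$. One of them, call it $v$, satisfies
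\[
v(B)\ge\tfrac12(\Lambda-l)u_2(B).
\]
By \eqref{eq:H} in $\Omega_r(y)\cap\{x_n>0\}$ and by evenness,
\[
v\ge cv(B)\quad\text{on }\overline{\Psi_{r/2}(Y)}\cap\{|x_n|\ge\beta r\}.
\]
Theorem~\ref{thm:local} with $Z=B$ gives $u_2\le C(M_2/m_2)u_2(B)$ in $\Psi_r(Y)$. Therefore, by Lemma~\ref{lem:quadratic},
\[
v\ge\theta(\Lambda-l)u_2\quad\text{in }\Psi_{r/4}(Y),\qquad\theta=c\,m_2/M_2.
\]
So the oscillation of $u_1/u_2$ on $D\cap\Psi_{r/4}(Y)$ is at most $(1-\theta)(\Lambda-l)$. Iterating from $r=1/8$ and using \eqref{eq:quotient}, we obtain the H\"older estimate on $D\cap\Psi_{1/8}$. This set is dense in $\overline\Psi_{1/8}$, which completes the proof.
\end{proof}

\end{document}
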